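\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title[Poisson summation and toric periods]{Poisson summation and nonvanishing of toric periods on $\GL_2$}
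\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an infinite dimensional cuspidal automorphic representation of the multiplicative group of a quaternion algebra over a number field, with trivial central character and $L(1/2,\pi)\neq0$.
Suzuki and Wakatsuki proved that $\pi$ has nonzero toric periods along infinitely many quadratic extensions, all with the same completions at a given finite set of places.
We give a short proof of this theorem by Poisson summation.
A scaling argument produces one nonzero period.
The Fourier transforms of four $p$-adic lattices then produce, for almost every place $v$, a nonzero period along an extension ramified at $v$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Let $D$ be a quaternion algebra over a number field $F$ with ad\`ele ring $\A$, and let $G$ be the algebraic group $D^\times/F^\times$.
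We fix an irreducible cuspidal automorphic representation $\pi$ of $G(\A)$ of dimension greater than one.
The aim of this paper is a short proof of the nonvanishing theorem of Suzuki and Wakatsuki \cite[Theorem 1.7]{SW1}.
Besides Poisson summation and reduction theory, we use only the basic facts on $\pi$ and its standard $L$-function listed in \S\ref{sec:facts}.
In particular, we need neither Waldspurger's formula, nor the metaplectic group, nor any Dirichlet series indexed by quadratic extensions.

\subsection{Toric periods}

Write $X(D)$ for the set of isomorphism classes of quadratic \'etale $F$-subalgebras of $D$.
The toric period along such a subalgebra $E$ is
\[
\cP_E(\phi)\coloneqq\int_{\A^\times E^\times\bs\A_E^\times}\phi(t)\dd t,\qquad\phi\in\pi,
\]
where $\A_E=E\otimes_F\A$.
The representation $\pi$ is called $E^\times$-distinguished when $\cP_E\neq0$.
Isomorphic subalgebras are conjugate, so this property depends only on the class of $E$.

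Let $S$ be any finite set of places and $\cE_S=(\cE_v)_{v\in S}$ a family of quadratic \'etale $F_v$-algebras. Put
\[
X(D,\cE_S,\pi)\coloneqq\{E\in X(D)\mid \cP_E\neq0,\ \ E_v\cong\cE_v\text{ for all }v\in S\}.
\]

\subsection{Theta integrals}\label{sec:def}

We attach two distributions to a form $\phi\in\pi$. Both will be invariant under the Fourier transform.

The first is needed only when $D$ is a division algebra.
Let $D^\times$ and $\GL_2$ act on the space of row vectors $V\coloneqq D\oplus D$ by $xgh\coloneqq(x_1g,x_2g)h$. These actions commute.
Let $D_\A^1\subset D_\A^\times$ and $H\subset\GL_2(\A)$ be the subgroups on which $|\det|=1$.
For a Schwartz function $\Phi\in\cS(V(\A))$, set
\begin{gather*}
\Theta(\Phi,h)\coloneqq\int_{D^\times\bs D_\A^1}\phi(g)\sum_{x\in V(F)}\Phi(xgh)\dd g,
\qquad
I(\Phi)\coloneqq\int_{\GL_2(F)\bs H}\Theta(\Phi,h)\dd h,\\
Z(\Phi,s)\coloneqq\int_K\int_{D_\A^\times}\phi(g)\,\Phi((0,g)k)\,|\det g|^s\dd g\dd k,
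\end{gather*}
where $K$ is the standard maximal compact subgroup of $\GL_2(\A)$.
The last integral is an ordinary zeta integral for $L(s-\frac12,\pi)$, and it converges absolutely for $\Re(s)>2$.

The second distribution is defined for every $D$.
Let $W\subset D$ be the space of elements of trace zero. The square of an element of $W$ is a scalar.
For $\Phi\in\cS(W(\A))$ and $d\in F$, set
\[
\theta_d(\Phi)\coloneqq\int_{G(F)\bs G(\A)}\phi(g)\sum_{x\in W(F),\ x^2=d}\Phi(g^{-1}xg)\dd g,
\qquad
\theta(\Phi)\coloneqq\sum_{d\in F}\theta_d(\Phi).
\]

\subsection{Nonvanishing theorems}

The distribution $I$ gives the first period.

\begin{thm}\label{thm:one}
Suppose $L(1/2,\pi)\neq0$. Then $\cP_E\neq0$ for at least one $E\in X(D)$.
\end{thm}

\begin{proof}
If $D=\M_2(F)$, Hecke's integral (F4) of \S\ref{sec:facts} at $s=1/2$ is a nonzero period along $F\times F$.

Let $D$ be a division algebra, and assume that all toric periods vanish on $\pi$.
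By Theorem \ref{thm:pairs}, we then have $Z(\Phi,1)=Z(\widehat\Phi,1)$ for all $\phi$ and $\Phi$.
For $u\in\A^\times$, put $\Phi_u(x)\coloneqq\Phi(ux)$.
A change of variables gives $Z(\Phi_u,s)=|u|^{-2s}Z(\Phi,s)$, and $\widehat{\Phi_u}=|u|^{-8}(\widehat\Phi)_{1/u}$ because $\dim V=8$.
Hence
\[
|u|^{-2}Z(\Phi,1)=Z(\Phi_u,1)=Z(\widehat{\Phi_u},1)=|u|^{-6}Z(\widehat\Phi,1)=|u|^{-6}Z(\Phi,1).
\]
Thus $Z(\Phi,1)=0$ for all $\phi$ and $\Phi$, contrary to Proposition \ref{prop:test}.
\end{proof}

The distribution $\theta$ turns one period into infinitely many.

\begin{thm}\label{thm:many}
Suppose $X(D,\cE_S,\pi)$ is not empty.
Then, for all but finitely many finite places $v$, it contains a field ramified at $v$.
In particular, it is infinite.
\end{thm}

\begin{proof}
Take $E=F+F\delta$ in this set, with $\delta\in W(F)$, and put $d=\delta^2$.
Choose $\phi$ with $\cP_E(\phi)=1$.
Lemma \ref{lem:bump} gives $\Phi=\otimes_u\Phi_u$ such that $\theta_d(\Phi)\neq0$ and, for each place $u\in S$, we have $x^2\in d(F_u^\times)^2$ on the support of $\Phi_u$.

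For almost every $v$, Theorem \ref{thm:move} gives $e\in F$ and $\Phi'=\otimes_u\Phi'_u$ with
\[
\theta_e(\Phi')\neq0,\qquad\ord_v(e)=-1,\qquad\Phi'_u=\Phi_u\quad(u\in S).
\]
The field $F(\sqrt e)$ is ramified at $v$.
Since $\theta_e(\Phi')\neq0$, it embeds in $D$, and $e\in d(F_u^\times)^2$ for $u\in S$.
Its toric period is nonzero by Lemma \ref{lem:unfold}.
The last assertion holds because each field ramifies at only finitely many places.
\end{proof}

Taking for $\cE_v$ the completions of the algebra in Theorem \ref{thm:one}, we obtain the main theorem.

\begin{thm}[{\cite[Theorem 1.7]{SW1}}]\label{thm:main}
Suppose $L(1/2,\pi)\neq0$, and let $S$ be any finite set of places of $F$.
There is a family $(\cE_v)_{v\in S}$ of quadratic \'etale algebras such that $\pi$ is $E^\times$-distinguished for infinitely many quadratic fields $E\in X(D)$ with $E_v\cong\cE_v$ at every $v\in S$.
\end{thm}

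\subsection{Prior studies on nonvanishing}

Theorem \ref{thm:one} is \cite[Theorem 1.3]{SW1}, and Theorem \ref{thm:many} sharpens \cite[Theorem 1.4]{SW1}.
Suzuki and Wakatsuki deduce both from a zeta function for the prehomogeneous vector space $(D^\times\times D^\times\times\GL_2,D\oplus D)$.
They determine its poles and prove an explicit formula for it, using Saito's method, Waldspurger's formula \cite{Wal2} and a long unramified computation.
A bound towards the Ramanujan conjecture enters in their last step.
We bypass the explicit formula, which has other applications \cite{SW2}, and do not reprove it.

The idea behind \S\ref{sec:pairs} is theirs: in the Poisson formula on $D\oplus D$, the singular terms give $L(1/2,\pi)$ and the regular terms give toric periods \cite[\S\S3--4]{SW1}.
For definite algebras over $\Q$, the work of B\"ocherer and Schulze-Pillot \cite{BS1,BS2} is a predecessor.
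Our version drops one copy of $D^\times$, so it is linear in $\phi$.
It also replaces the study of poles by scaling, and uses one positivity argument at all bad places.

Theorem \ref{thm:one} also follows from Waldspurger's criterion for the nonvanishing of the theta lift to the metaplectic group \cite{Wal3}, a criterion now usually derived from the Rallis inner product formula (see \cite{GQT}).
Another route to Theorem \ref{thm:main} combines the theorem of Friedberg and Hoffstein on quadratic twists \cite{FH} with \cite{Wal2} and the local criterion of Tunnell and Saito \cite{Tu,Sa}.
That route, like \cite{SW2}, uses much deeper tools.
In return it allows any $\cE_S$ without a local obstruction to be prescribed, which Theorem \ref{thm:main} does not assert.

The numbers $\theta_d(\Phi)$ are Fourier coefficients of the theta lift just mentioned, and Lemma \ref{lem:unfold} is the familiar unfolding of these coefficients (cf.\ \cite{Wal1}).
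Theorem \ref{thm:many} is therefore a relative of Vign\'eras's theorem on forms of half-integral weight supported on finitely many square classes \cite{Vi,Br1}.
We borrow from Bruinier \cite{Br2} the principle that a restriction on this support at a single prime forces an extreme Hecke eigenvalue.
Discriminants divisible by a chosen prime were produced in a similar spirit by Kohnen and Ono \cite{KO}.
In \S\ref{sec:local} the principle becomes an identity among four lattices, valid over any number field.

\subsection{Organization of this paper}

Notation and the standard facts we use are collected in \S\ref{sec:prelim}.
We study $I$ in \S\ref{sec:pairs} and $\theta$ in \S\ref{sec:pure}; these two sections are independent.
The local calculation needed in \S\ref{sec:pure} occupies \S\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Number fields and quaternion algebras}

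At a finite place $v$, the symbols $\fo_v$, $\varpi_v$, $q_v$ denote the valuation ring, a uniformizer and the size of the residue field, and $K_v=\GL_2(\fo_v)$.
We embed $\R_{>0}$ in $\A^\times$ diagonally at the infinite places.

Let $\iota$, $\det$, $\tr$ be the main involution, reduced norm and reduced trace of $D$.
Fix a maximal order of $D$.
At each finite place where $D$ splits, we identify $D_v$ with $\M_2(F_v)$ so that the completed order is $\M_2(\fo_v)$.
We give $K_v$ and $K$ volume one.
The other Haar measures are arbitrary, subject to compatibility with products and quotients.

Fix a nontrivial character $\psi=\otimes_v\psi_v$ of $\A/F$.
We use the bilinear form $\langle x,y\rangle=\tr(xy^\iota)$ on $D$, its restriction to $W$, and the sum of two copies of it on $V$.
All Fourier transforms, local or global, are taken with respect to $\psi(\langle x,y\rangle)$ and the self-dual measure.

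\subsection{Automorphic forms}\label{sec:facts}

We realize $\pi$ on its smooth vectors, a space stable under right translation by $G(\A)$.
The periods are continuous on this space, so restricting to vectors finite under a maximal compact subgroup gives the same notion of distinction.
We use the following standard facts; see \cite{JL,GJ}.

\begin{itemize}
\item[(F1)]
Every $\phi\in\pi$ has integral zero over $G(F)\bs G(\A)$.
If $D=\M_2(F)$, it is rapidly decreasing and its constant term is zero.
If $D$ is a division algebra, $D^\times\bs D_\A^1$ is compact.

\item[(F2)]
Each $\pi_v$ is unitary, and it is infinite dimensional if $D_v$ is split.
Consequently the local factors $L(s,\pi_v)$ are finite and nonzero at $s=1/2$.
For a finite set $S$, the partial $L$-function $L^S(s,\pi)$ is entire, and it vanishes at $1/2$ if and only if $L(s,\pi)$ does.

\item[(F3)]
Let $v$ be finite with $D_v$ split, and let $\phi\neq0$ be fixed by $K_v$.
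Then $\dim\pi_v^{K_v}=1$, and for $\Re(s)>2$
\[
\int_{\GL_2(F_v)\cap\M_2(\fo_v)}|\det g|_v^s\,\pi(g)\phi\dd g=L(s-\tfrac12,\pi_v)\,\phi.
\]

\item[(F4)]
If $D=\M_2(F)$, Hecke's integral $\int_{F^\times\bs\A^\times}\phi(\diag(a,1))\,|a|^{s-1/2}\dd^\times a$ converges for all $s$.
For a suitable $\phi$, it equals $L(s,\pi)$ times an entire function without zeros.
\end{itemize}

\section{Theta integrals on pairs of quaternions}\label{sec:pairs}

In this section $D$ is a division algebra, and $\Theta$, $I$, $Z$ are as in \S\ref{sec:def}.

\subsection{Theta integrals and the central value}

\begin{thm}\label{thm:pairs}
Let $\phi\in\pi$ and $\Phi\in\cS(V(\A))$.
\begin{itemize}
\item[(1)] $Z(\Phi,s)$ extends to an entire function.
\item[(2)] $\Theta(\Phi,\cdot)$ is integrable on $\GL_2(F)\bs H$, and $I(\Phi)=I(\widehat\Phi)$.
\item[(3)] If $\cP_E=0$ for all $E\in X(D)$, then $I(\Phi)=c\,Z(\Phi,1)$, where $c>0$ depends only on the measures.
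\end{itemize}
\end{thm}

We prove this in \S\ref{sec:proofpairs}. Its companion is the following.

\begin{prop}\label{prop:test}
If $L(1/2,\pi)\neq0$, then $Z(\Phi,1)\neq0$ for some $\phi$ and $\Phi$.
\end{prop}

\begin{proof}
Choose $\phi$ with $\phi(1)=1$.
Let $S$ be a finite set containing the infinite places, such that $D_v$ is split and $K_v$ fixes $\phi$ for $v\notin S$.
A subscript $S$ will denote the product over $v\in S$.
Take a compact neighborhood $U$ of $1$ in $D_S^\times$ on which $\Re\phi>0$.
Choose $\Phi_S\in C_c^\infty(D_S\oplus D_S)$ supported in $D_S\times U$, with $\Phi_S\geq0$ and $\Phi_S(0,1)>0$.
Let $\Phi$ be the product of $\Phi_S$ and the characteristic functions of $\M_2(\fo_v)\oplus\M_2(\fo_v)$ for $v\notin S$.
By (F3), for $\Re(s)>2$,
\begin{equation}\label{eq:euler}
Z(\Phi,s)=L^S(s-\tfrac12,\pi)\int_{K_S}\int_{D_S^\times}\phi(g)\,\Phi_S((0,g)k)\,|\det g|^s\dd g\dd k.
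\end{equation}

Suppose $\Phi_S((0,g)k)\neq0$, and let $z$ be the lower right entry of $k$.
Then $zg\in U$.
Hence $z\in F_S^\times$, and $\phi(g)=\phi(zg)$ has positive real part.
Moreover $g$ is bounded because $(0,g)\in\operatorname{supp}(\Phi_S)K_S$, and $g^{-1}\in zU^{-1}$ is bounded as well.
So $g$ lies in a fixed compact subset of $D_S^\times$.
The double integral in \eqref{eq:euler} is therefore entire, and has positive real part at $s=1$.
Now apply (F2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:pairs}}\label{sec:proofpairs}

Write $\Theta(\Phi,h)=\Theta_0(h)+\Theta_1(h)+\Theta_2(h)$, where $\Theta_j$ collects the $x\in V(F)$ with $\dim_F(Fx_1+Fx_2)=j$.
We have $\Theta_0=0$ by (F1).

Let $n=\dim_\Q D$, and fix a norm on $D\otimes_\Q\R$.
For a $\Z$-lattice $M\subset D$, an exponent $N>n$ and $t\geq t_0>0$, we have
\begin{equation}\label{eq:lattice}
\sum_{y\in M\setminus\{0\}}(1+t\|y\|)^{-N}\ll t^{-N},\qquad
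\sum_{y\in M}(1+t^{-1}\|y\|)^{-N}\ll t^{n}.
\end{equation}
The support of a Schwartz function at the finite places confines a sum over rational points to a lattice.
The lattice and the decay estimates at infinity can be chosen uniformly when the function is composed with a compact set of linear automorphisms.

\subsubsection{Contribution of singular elements}

Let $B\subset\GL_2$ be the upper triangular subgroup.
Fix representatives $\gamma$ of $B(F)\bs\GL_2(F)$.
Each $x$ occurring in $\Theta_1$ is uniquely of the form $(0,y)\gamma$ with $y\in D^\times$. Thus
\[
\Theta_1(h)=\sum_{\gamma\in B(F)\bs\GL_2(F)}f(\gamma h),\qquad
f(h)\coloneqq\int_{D_\A^1}\phi(g)\,\Phi((0,g)h)\dd g.
\]
Put $a_t=\diag(t^{-1},t)$ for $t\in\R_{>0}$. For $k\in K$,
\[
f(a_tk)=\int_{D^\times\bs D_\A^1}\phi(g)\sum_{y\in D\setminus\{0\}}\Phi((0,tyg)k)\dd g.
\]
By \eqref{eq:lattice}, this is $O(t^{-N})$ as $t\to\infty$, for every $N$ and uniformly in $k$.

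Since $\phi$ has integral zero, we may add the term $y=0$, apply Poisson summation on $D$, and remove the zero term of the dual sum.
If $\Psi_{g,k}(y)=\Phi((0,yg)k)$, the inner sum is thereby replaced with $t^{-n}\sum_{y\neq0}\widehat{\Psi_{g,k}}(t^{-1}y)$.
Hence $f(a_tk)=O(t^N)$ as $t\to0$, again for every $N$ and uniformly in $k$.
Because $D_\A^\times=\R_{>0}\times D_\A^1$, we have
\[
Z(\Phi,s)=\int_K\int_0^\infty f(a_tk)\,|t|^{2s}\,\frac{\mathrm{d}t}{t}\dd k,
\]
where $|t|$ is the id\`ele norm. This proves (1).

Let $B^1\subset B(\A)$ be the subgroup whose diagonal entries both have norm one.
The function $f$ is left $B^1$-invariant, since $\phi$ has trivial central character.
In the Iwasawa coordinates $h=ba_tk$ with $b\in B^1$, the Haar measure of $H$ is $|t|^2\dd b\,\frac{\mathrm{d}t}{t}\dd k$.
So $f$ is integrable on $B(F)\bs H$.
Therefore $\Theta_1$ is integrable, and
\begin{equation}\label{eq:sing}
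\int_{\GL_2(F)\bs H}\Theta_1(h)\dd h=\int_{B(F)\bs H}f(h)\dd h=\operatorname{vol}(B(F)\bs B^1)\,Z(\Phi,1).
\end{equation}

\subsubsection{Contribution of regular elements}

By reduction theory, $\GL_2(F)\bs H$ has finite volume and is covered by the sets $\diag(t,t^{-1})C$ with $t\geq t_0$, for some $t_0>0$ and some compact $C\subset H$.
Every $x$ occurring in $\Theta_2$ has $x_1\neq0$.
Applying the two bounds \eqref{eq:lattice} to $x_1$ and $x_2$, we find
\[
\sum_{x\in V(F),\ x_1\neq0}|\Phi(xgh)|\ll t^{n-N}\ll1
\]
for $h\in\diag(t,t^{-1})C$ and $g$ in a compact set covering $D^\times\bs D_\A^1$.
Hence $\Theta_2$ is integrable, and all the rearrangements below converge absolutely.

Group the terms according to the plane $P=Fx_1+Fx_2\subset D$.
The group $\GL_2(F)$ permutes the bases of $P$ simply transitively. So
\[
\int_{\GL_2(F)\bs H}\Theta_2(h)\dd h=\int_{D^\times\bs D_\A^1}\phi(g)\sum_PJ_P(g)\dd g,
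\qquad J_P(g)\coloneqq\int_H\Phi(xgh)\dd h,
\]
where $x$ is any basis of $P$.
Note that $J_{P\gamma}(g)=J_P(\gamma g)$ for $\gamma\in D^\times$.

We have $P=x_1E$, where $E=F+Fx_1^{-1}x_2$ is a quadratic subfield of $D$.
Thus the stabilizer of $P$ in $D^\times$ is $E^\times$.
Let $\tau\in\A_E^1\coloneqq\A_E^\times\cap D_\A^1$.
Right multiplication by $\tau$ preserves $P\otimes_F\A$ and has determinant $N_{E/F}(\tau)$ on it.
Therefore $x\tau=xm$ for some $m\in H$, and the substitution $h\mapsto m^{-1}h$ gives $J_P(\tau g)=J_P(g)$.
The $D^\times$-orbit of $P$ then contributes
\[
\int_{E^\times\bs D_\A^1}\phi(g)J_P(g)\dd g
=\int_{\A_E^1\bs D_\A^1}J_P(g)\int_{E^\times\bs\A_E^1}\phi(\tau g)\dd\tau\dd g.
\]
The compact group $E^\times\bs\A_E^1$ maps onto $\A^\times E^\times\bs\A_E^\times$, so the inner integral is a constant multiple of $\cP_E(\pi(g)\phi)$.
If all toric periods vanish, $\Theta_2$ thus has integral zero, and \eqref{eq:sing} gives (3).

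\subsubsection{Fourier invariance}

Put $g^*=(g^\iota)^{-1}=g/\det g$ and $h^*={}^th^{-1}$.
Then $\langle xgh,yg^*h^*\rangle=\langle x,y\rangle$.
For $g\in D_\A^1$ and $h\in H$, the map $x\mapsto xgh$ preserves the measure of $V(\A)$, so Poisson summation reads
\[
\sum_{x\in V(F)}\Phi(xgh)=\sum_{x\in V(F)}\widehat\Phi(xg^*h^*).
\]
The maps $g\mapsto g^*$ and $h\mapsto h^*$ are involutive automorphisms of $D_\A^1$ and $H$, so they preserve the Haar measures.
They also preserve $D^\times$ and $\GL_2(F)$, and $\phi(g^*)=\phi(g)$.
Hence $\Theta(\Phi,h)=\Theta(\widehat\Phi,h^*)$.
We have shown that both sides are integrable, and integrating gives (2). \qed

\section{Theta integrals on quaternions of trace zero}\label{sec:pure}

Now $D$ is arbitrary, and $\phi\in\pi$ is a fixed nonzero form.
For $\Phi\in\cS(W(\A))$, the function $\sum_{x\in W(F)}|\Phi(g^{-1}xg)|$ has moderate growth in $g$.
By (F1), the sums and integrals defining $\theta(\Phi)$ therefore converge absolutely.
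Conjugation preserves $\langle\ ,\ \rangle$, so Poisson summation on $W$ gives
\begin{equation}\label{eq:poisson}
\theta(\Phi)=\theta(\widehat\Phi).
\end{equation}
We will often use that $\theta_d(\Phi)$ depends only on the restriction of $\Phi$ to the quadric $x^2=d$.

\subsection{Orbit decomposition}

Fix $\delta\in W(F)$ with $d\coloneqq\delta^2\neq0$.
Put $E=F+F\delta$, and let $T\subset G$ be the torus $E^\times/F^\times$.

\begin{lem}\label{lem:unfold}
We have
\[
\theta_d(\Phi)=\int_{T(\A)\bs G(\A)}\cP_E(\pi(g)\phi)\,\Phi(g^{-1}\delta g)\dd g.
\]
\end{lem}

\begin{proof}
The solutions of $x^2=d$ in $W(F)$ form a single $G(F)$-orbit.
This is the Skolem--Noether theorem if $D$ is a division algebra, and the rational canonical form otherwise.
The stabilizer of $\delta$ is $T$.
Unfold the sum, and integrate first over $T(F)\bs T(\A)$.
\end{proof}

All but finitely many places $v$ satisfy the following.

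\begin{cond}\label{cond}
The place $v$ is finite of odd residue characteristic, and
\begin{itemize}
\item $\psi_v$ has conductor $\fo_v$;
\item $D_v$ is split and $K_v$ fixes $\phi$;
\item $d\in\fo_v^\times$, and $\delta$ lies in $\Lambda_v\coloneqq W(F_v)\cap\M_2(\fo_v)$.
\end{itemize}
\end{cond}

In a pure tensor $\otimes_v\Phi_v$, it is understood that $\Phi_v$ is the characteristic function $\one_{\Lambda_v}$ for almost all $v$.

\begin{lem}\label{lem:bump}
Suppose $\cP_E(\phi)=1$, and let $S$ be a finite set of places.
There is $\Phi=\otimes_v\Phi_v$ such that $\theta_d(\Phi)\neq0$ and, for $v\in S$, we have $x^2\in d(F_v^\times)^2$ on the support of $\Phi_v$.
\end{lem}

\begin{proof}
Enlarge $S$ so that Condition \ref{cond} holds outside $S$.
For $v\notin S$, take $\Phi_v=\one_{\Lambda_v}$.
An element $x\in\Lambda_v$ with $x^2=d$ is not scalar modulo $\varpi_v$.
It therefore has a cyclic vector in $\fo_v^2$, and is $K_v$-conjugate to $\left(\begin{smallmatrix}0&d\\1&0\end{smallmatrix}\right)$.
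Hence $\Phi_v(g^{-1}\delta g)\neq0$ implies $g\in T(F_v)K_v$.

Choose open neighborhoods $U_v$ of $1$ in $G(F_v)$, for $v\in S$, such that $\Re\cP_E(\pi(g)\phi)>0$ on $\prod_{v\in S}U_v$.
The map $g\mapsto g^{-1}\delta g$ from $G(F_v)$ to the quadric $x^2=d$ is a submersion, hence open.
Take $\Phi_v\geq0$ with $\Phi_v(\delta)>0$, supported so close to $\delta$ that $x^2\in d(F_v^\times)^2$ on the support, and that $\Phi_v(g^{-1}\delta g)\neq0$ implies $g\in T(F_v)U_v$.
The real part of the integrand in Lemma \ref{lem:unfold} is then nonnegative everywhere and positive near $g=1$.
\end{proof}

\subsection{Ramification at a given place}

\begin{thm}\label{thm:move}
Suppose that $\Phi=\otimes_u\Phi_u$ satisfies $\theta_d(\Phi)\neq0$, and let $S$ be a finite set of places.
For all but finitely many finite places $v$, there are $e\in F$ and $\Phi'=\otimes_u\Phi'_u$ such that $\theta_e(\Phi')\neq0$, $\ord_v(e)=-1$, and $\Phi'_u=\Phi_u$ for $u\in S$.
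\end{thm}

We separate the terms of $\theta$ by means of an auxiliary finite place $w\notin S$, which we fix.
Let $\A^w$ be the ring of ad\`eles away from $w$.
Call $\Psi\in\cS(W(\A^w))$ \emph{null} if $\theta_e(\Psi\otimes f)=0$ for all $e\in F$ and all $f\in\cS(W(F_w))$.

\begin{lem}\label{lem:null}
The function $\Psi$ is null if and only if $\widehat\Psi$ is null.
\end{lem}

\begin{proof}
Given $e$ and $f$, let $f_m$ be the product of $f$ and the characteristic function of $\{x\mid x^2\in e+\varpi_w^m\fo_w\}$.
By absolute convergence,
\[
\theta(\Psi\otimes f_m)=\sum_{e'\in F,\ \ord_w(e'-e)\geq m}\theta_{e'}(\Psi\otimes f)\longrightarrow\theta_e(\Psi\otimes f)\qquad(m\to\infty).
\]
So $\Psi$ is null exactly when $\theta(\Psi\otimes f)=0$ for all $f$.
The lemma now follows from \eqref{eq:poisson}, since $f\mapsto\widehat f$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:move}]
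Let $v\notin S\cup\{w\}$ satisfy Condition \ref{cond} and $\Phi_v=\one_{\Lambda_v}$.
Write $\Phi=\Psi\otimes\one_{\Lambda_v}\otimes\Phi_w$.
Lemma \ref{lem:fourier} and Proposition \ref{prop:local} below provide an even function $r\in\cS(W(F_v))$ with two properties:
\begin{itemize}
\item[(a)] $r(x)=q_v\,\widehat r(x)$ if $\ord_v(x^2)=-1$, and $r(x)=0$ otherwise;
\item[(b)] $\theta_d(\Psi\otimes\widehat r\otimes\Phi_w)$ is a nonzero multiple of $\theta_d(\Phi)$.
\end{itemize}

Assume that $\Psi\otimes r$ is null.
Then $\widehat\Psi\otimes\widehat r$ is null by Lemma \ref{lem:null}.
By (a), on each quadric $x^2=e$ the function $r$ is a constant multiple of $\widehat r$.
Hence $\widehat\Psi\otimes r$ is null.
This is the Fourier transform of $\Psi\otimes\widehat r$, so $\Psi\otimes\widehat r$ is null, which contradicts (b).

Thus $\theta_e(\Psi\otimes r\otimes f)\neq0$ for some $e$ and $f$, and (a) forces $\ord_v(e)=-1$.
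\end{proof}

\section{Explicit calculations over \texorpdfstring{$p$-adic}{p-adic} fields}\label{sec:local}

\subsection{Four lattices}

Let $v$ satisfy Condition \ref{cond}. We abbreviate $\fo_v$, $\varpi_v$, $q_v$, $\Lambda_v$ to $\fo$, $\varpi$, $q$, $\Lambda$.
Write $x=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\in W(F_v)$ as $(a,b,c)$, so that
\[
x^2=a^2+bc,\qquad\langle x,x'\rangle=-(2aa'+bc'+cb').
\]
Put $\gamma=\diag(1,\varpi)$ and $\Lambda'=\gamma\Lambda\gamma^{-1}$. In coordinates,
\[
\Lambda=\fo\times\fo\times\fo,\qquad\Lambda'=\fo\times\varpi^{-1}\fo\times\varpi\fo.
\]
We define $r$ to be the characteristic function of
\[
(\Lambda+\Lambda')\setminus(\Lambda\cup\Lambda')=\fo\times\varpi^{-1}\fo^\times\times\fo^\times.
\]

\begin{lem}\label{lem:fourier}
We have
\begin{equation}\label{eq:rhat}
\widehat r=q^{-1}r+(1-q^{-1})\left\{(q+1)\one_{\Lambda\cap\Lambda'}-\one_\Lambda-\one_{\Lambda'}\right\}.
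\end{equation}
Moreover, $r(x)=q\,\widehat r(x)$ if $\ord_v(x^2)=-1$, and $r(x)=0$ otherwise.
\end{lem}

\begin{proof}
The lattices $\Lambda$ and $\Lambda'$ are self-dual.
So $\Lambda+\Lambda'$ and $\Lambda\cap\Lambda'$ are dual to each other, and their volumes are $q$ and $q^{-1}$. Hence
\begin{align*}
r&=\one_{\Lambda+\Lambda'}-\one_\Lambda-\one_{\Lambda'}+\one_{\Lambda\cap\Lambda'},\\
\widehat r&=q\,\one_{\Lambda\cap\Lambda'}-\one_\Lambda-\one_{\Lambda'}+q^{-1}\one_{\Lambda+\Lambda'}.
\end{align*}
Eliminating $\one_{\Lambda+\Lambda'}$ gives \eqref{eq:rhat}.
The second assertion follows because $\ord_v(x^2)=-1$ on the support of $r$, while $x^2\in\fo$ on $\Lambda\cup\Lambda'$.
\end{proof}

\subsection{A Hecke relation}

Put $\eta=1$ if $d$ is a square in $F_v$, and $\eta=-1$ otherwise.
Since $\dim\pi_v^{K_v}=1$, there is a scalar $\mu$ such that
\[
\int_{K_v}\pi(k\gamma^{-1})\phi\dd k=\mu\,\phi.
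\]

\begin{prop}\label{prop:local}
Let $\Phi^v$ be a Schwartz function on $W$ over the ad\`eles away from $v$. Then
\[
\theta_d(\Phi^v\otimes\widehat r)=(1-q^{-1})(\eta-\mu)\,\theta_d(\Phi^v\otimes\one_\Lambda),
\]
and $\eta-\mu\neq0$.
\end{prop}

\begin{proof}
Put $\ell(f)=\theta_d(\Phi^v\otimes f)$ for $f\in\cS(W(F_v))$.
We evaluate $\ell$ on each term of \eqref{eq:rhat}.
First, $\ell(r)=0$ because $d$ is a unit.

Next, $\ell$ is invariant under conjugation by $K_v$, since $K_v$ fixes $\phi$.
The lattice $\Lambda\cap\Lambda'$ consists of the $x\in\Lambda$ whose reduction preserves the first coordinate line.
The group $K_v$ permutes the $q+1$ lines of $(\fo/\varpi\fo)^2$ transitively, and an $x\in\Lambda$ with $x^2=d$ preserves exactly $1+\eta$ of them.
Averaging over $K_v$, we get
\[
(q+1)\,\ell(\one_{\Lambda\cap\Lambda'})=(1+\eta)\,\ell(\one_\Lambda).
\]

Finally, the function $\vartheta(g)=\sum_{x\in W(F),\,x^2=d}(\Phi^v\otimes\one_\Lambda)(g^{-1}xg)$ is right $K_v$-invariant.
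With $g$ running over $G(F)\bs G(\A)$, we therefore have
\[
\ell(\one_{\Lambda'})=\int\phi(g)\,\vartheta(g\gamma)\dd g
=\int\left(\int_{K_v}\phi(gk\gamma^{-1})\dd k\right)\vartheta(g)\dd g=\mu\,\ell(\one_\Lambda).
\]
Substituting these three values into \eqref{eq:rhat} gives the formula.

It remains to show $\mu\neq\pm1$.
In terms of the Petersson product, $\mu=(\pi(\gamma^{-1})\phi,\phi)/(\phi,\phi)$.
If $|\mu|=1$, equality holds in the Cauchy--Schwarz inequality, so $\gamma$ preserves the line $\C\phi$.
By the Cartan decomposition, $\gamma$ and $K_v$ generate $G(F_v)$.
Then $\pi_v$ would be one dimensional, contrary to (F2).
\end{proof}

\end{document}
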